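\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*),itemsep=0pt,topsep=5pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbf C}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\Ctor}{(\C^\times)^n}
\newcommand{\ii}{\mathrm i}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Spines for amoebas of curves of any genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Mikhalkin and Rau proved that the amoeba of a rational curve in $\Ctor$ stays close to a rational tropical curve of the same degree. We extend this to every genus $g$ and determine how the optimal distance grows. If the coordinates have degree at most $d$, then for large $n$ and $d$ it is of order $d\log n$ for $g=0$, of order $nd\log d$ for $g=1$, and equal to $d^{(1+o(1))ng}$ for each $g\ge2$. For lines it is $\frac12\log n+O(1)$.
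\end{abstract}

\section{Introduction}

The \emph{amoeba} of a subvariety of $\Ctor$ is its image under the map $\Log(z_1,\dots,z_n)=(\log|z_1|,\dots,\log|z_n|)$. For a hypersurface, the defining polynomial provides tropical models of the amoeba, such as the spine of Passare and Rullg{\aa}rd \cite{PR}. Mikhalkin and Rau \cite{MR} found a substitute for rational curves in any codimension. Their spine is a rational tropical curve whose Hausdorff distance to the amoeba is bounded in terms of the degree. The bound is exponential in the number of punctures.

In this paper we construct spines for curves of arbitrary genus, without increasing the genus, and we estimate the best possible distance from both sides. For rational curves the exponential factor can be replaced by $\log n$. In genus one the distance is still polynomial. From genus two on, exponential growth in $n$ and in the genus is unavoidable, even if the tropical curve may have any number of cycles. The reason is that the cycles of a tropical curve have to close up exactly, and these linear conditions can magnify a bounded error many times over.

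Basic facts about plane tropical curves and about hyperbolic surfaces are used without proof.

\section{The main statements}

A \emph{complex curve of genus $g$} is a non-constant holomorphic map $f\colon S\to\Ctor$, where $S=X\setminus\{\alpha_1,\dots,\alpha_k\}$, the Riemann surface $X$ is compact and connected of genus $g$, and the coordinates of $f$ are meromorphic on $X$. Its \emph{toric degree} is $\Delta=(\delta_1,\dots,\delta_k)$, where $\delta_i\in\Z^n$ has entries $\delta_i^j=-\ord_{\alpha_i}(z_j\circ f)$. The largest degree of a coordinate function is
\[
 d(\Delta)=\max_j\ \frac12\sum_i|\delta_i^j|.
\]
A puncture with $\delta_i=0$ can be filled in and matched by a contracted leaf on the tropical side. We therefore assume $\delta_i\ne0$, so that $2\le k\le2n\,d(\Delta)$.

A \emph{tropical curve} is a continuous map $h\colon\Gamma\to\R^n$ on a connected metric graph with finitely many edges, where the unbounded edges (\emph{leaves}) are isometric to $[0,\infty)$. We require $h$ to be affine on every edge with slope in $\Z^n$, and the outgoing slopes at every vertex to sum to zero (\emph{balancing}). The \emph{toric degree} of $h$ is the list of outgoing slopes of the leaves. Its \emph{genus} is $b_1(\Gamma)$.

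Distances in $\R^n$ refer to the maximum norm. The letters $c,C$ denote positive absolute constants, which may change from line to line.

\paragraph{Tropical spines}
An \emph{$\epsilon$-spine} of a complex curve $f$ of genus $g$ is a tropical curve $h$ of the same toric degree and of genus at most $g$, such that the Hausdorff distance between $\Log f(S)$ and $h(\Gamma)$ is at most $\epsilon$.

\begin{theorem}\label{thm:main}
Every complex curve in $\Ctor$ of genus $g$ with $d(\Delta)\le d$ has an $\epsilon$-spine with
\[
 \epsilon=\begin{cases}
 C\,d\log(2n)&\text{if }g=0,\\
 C\,nd\log(2d)&\text{if }g=1,\\
 (Cgd)^{ng+6}&\text{if }g\ge2.
 \end{cases}
\]
\end{theorem}

\begin{corollary}\label{cor:degree}
For every toric degree $\Delta$ there is a number $\epsilon(\Delta)$ such that all complex curves of toric degree $\Delta$, whatever their genus, have an $\epsilon(\Delta)$-spine.
\end{corollary}

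The case $g=0$ of the corollary is the main theorem of \cite{MR}, where the constant is of order $k3^kd$.

\paragraph{Optimality}
Let $\epsilon_g(n,d)$ be the infimum of all $\epsilon$ such that every complex curve in $\Ctor$ of genus $g$ with $d(\Delta)\le d$ has an $\epsilon$-spine. It is non-decreasing in $n$, since we can append a constant coordinate to $f$ and project a spine back.

\begin{theorem}\label{thm:lower}\leavevmode
\begin{enumerate}
\item For $n\ge2$ and $d\ge1$ we have $\epsilon_0(n,d)\ge c\,d\log n$.
\item For $n\ge7$ and $d\ge C$ we have $\epsilon_1(n,d)\ge c\,nd\log d$.
\item For $d\ge8g$ we have $\epsilon_g(n,d)\ge\frac12\bigl(\frac d{4g}\bigr)^\kappa$, where we may take
\[
 \kappa=(n-3)g-5\ \text{ if }n\ge7,\ g\ge2,\qquad
 \kappa=\lfloor g/2\rfloor-1\ \text{ if }n\ge4,\ g\ge4.
\]
\end{enumerate}
Parts (b) and (c) remain true if spines of arbitrary genus are allowed.
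\end{theorem}

In these ranges the first two bounds of Theorem~\ref{thm:main} are thus sharp up to absolute factors. For $g\ge2$, $n\ge7$ and $d\ge16g^2$, the ratio
\[
 \frac{\log\epsilon_g(n,d)}{ng\log d}
\]
lies between two positive absolute constants. For fixed $g$ it tends to $1$ as $n,d\to\infty$.

A \emph{line} is a complex or tropical curve of genus $0$ and toric degree $(e_1+\dots+e_n,-e_1,\dots,-e_n)$. For lines we find the optimal distance up to an additive constant. In \cite{MR} the distance from a point of the amoeba to the spine is bounded by $(3^{n-1}-1)\log2$.

\begin{theorem}\label{thm:lines}
Every complex line in $\Ctor$ has a $\frac12\log(2n)$-spine. For $n\ge3$, the line $z\mapsto(z-1,\dots,z-n)$ has no $\epsilon$-spine with $\epsilon<\frac12\log(\frac n2-1)$.
\end{theorem}

\begin{remark}\label{rem:earlier}
Avenda\~no, Kogan, Nisse and Rojas \cite{AKNR} proved that the Hausdorff distance between the amoeba of a hypersurface $\sum c_mz^m=0$ and the corner locus of $\max_m(\log|c_m|+\langle m,\cdot\rangle)$ is bounded in terms of the number of monomials. For a singular plane curve this corner locus can have too large a genus, as can the Passare--Rullg{\aa}rd spine \cite{MR}. In higher codimension there are convergence theorems for rescaled amoebas in degenerating families, see \cite{Jon} and, for curves, \cite{BBM,Lan,Ich}. They do not provide a uniform distance. The idea of reading off a tropical curve from the collars of a hyperbolic surface, which we use for $g\ge2$, comes from \cite{BBM,Lan}.
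\end{remark}

\begin{remark}
Theorem~\ref{thm:main} holds for all $n$, but we claim optimality only in the ranges above. In particular, we do not know whether a bound polynomial in $d$ and $g$ holds for $n=2$ or $n=3$.
\end{remark}

\section{Spines of lines}\label{sec:lines}

\paragraph{Trees of balls}
Let $\rho$ be an ultrametric on a finite set $A$. Let $\Gamma_\rho$ be the quotient of $A\times(0,\infty)$ in which $(a,s)$ and $(b,s)$ are identified whenever $\rho(a,b)\le s$. With the length element $ds/s$ it is a metric tree. The functions
\[
 \chi_b(a,s)=\log\max\{s,\rho(a,b)\},\qquad b\in A,
\]
embed $\Gamma_\rho$ in $\R^A$ as a tropical line.

If $A$ lies in a metric space, its \emph{chain ultrametric} $\rho(a,b)$ is the least $s$ such that $a$ and $b$ are joined by a sequence in $A$ with steps of length at most $s$. It satisfies $\rho\le\dist\le(|A|-1)\rho$. This classical construction underlies Gromov's tree approximation \cite{Gro}, and shifting it by half the error, as we do below, goes back to \cite{CF}.

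Let $z\notin A$, let $a\in A$ be nearest to $z$, and set $s=\dist(z,a)$. The triangle inequality gives
\begin{equation}\label{eq:nearest}
 \max\{s,\tfrac12\dist(a,b)\}\le\dist(z,b)\le s+\dist(a,b)\qquad(b\in A).
\end{equation}
For the chain ultrametric it follows that
\begin{equation}\label{eq:ratio}
 \frac12\le\frac{\dist(z,b)}{\max\{s,\rho(a,b)\}}\le|A|\qquad(b\in A).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
After a translation in $\Ctor$, the line is $z\mapsto(z-b)_{b\in A}$ for a set $A\subset\C$ of $n$ points. Let $\rho$ be the chain ultrametric. We have seen that for each $z$ there is a point $(a,s)$ satisfying \eqref{eq:ratio}.

Conversely, let $(a,s)$ be given. Without changing this point of $\Gamma_\rho$, we may assume that $a$ has the largest real part in $K=\{b:\rho(a,b)\le s\}$. Set $z=a+s/2$. For $b\in K$ we have $|z-b|\ge s/2$. For $b\notin K$ we have $|z-b|\ge\rho(a,b)-s/2\ge\rho(a,b)/2$. In both cases $|z-b|\le s/2+(n-1)\rho(a,b)$, so \eqref{eq:ratio} holds again. Hence the translate of $\Gamma_\rho$ by $\frac12\log(n/2)\cdot(1,\dots,1)$ is a $\frac12\log(2n)$-spine.

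Now let $A=\{1,\dots,n\}$ and consider any $\epsilon$-spine. For $j\ne i$, the $j$-th coordinate has a constant value $M_{ij}$ on the leaf of slope $-e_i$. Letting $z\to i$ shows that $\bigl|M_{ij}-\log|i-j|\bigr|\le\epsilon$. Follow the paths from the leaf of slope $(1,\dots,1)$ to the other leaves until they first separate, and divide the branches into two non-empty groups. This gives a partition $A=I\sqcup J$. By balancing, for each $j\in J$ the number $M_{ij}$ is the same for all $i\in I$, and likewise with $I$ and $J$ exchanged.

Choose $i\in I$ and $j\in J$ with $|i-j|=1$. One of the points $m\in\{1,n\}$ is at distance at least $n/2-1$ from both. By symmetry we may assume $m\in I$. Then $M_{mj}=M_{ij}$ gives $\log(n/2-1)\le2\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}(a)]
Consider $z\mapsto((z-1)^d,\dots,(z-n)^d)$. If $h$ is an $\epsilon$-spine, then all its slopes are divisible by $d$, since $\Gamma$ is a tree. So $h/d$ is an $(\epsilon/d)$-spine of the line in Theorem~\ref{thm:lines}. This proves the claim for $n\ge5$. For $n=2$ the amoeba of the line contains a disc, while a tropical line lies in three ordinary lines. Hence $\epsilon/d\ge c$. The cases $n=3,4$ follow by monotonicity.
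\end{proof}

\section{Spines of rational curves}

As observed in \cite{MR}, a rational curve is the image of a line under a monomial map followed by a translation. Theorem~\ref{thm:lines} therefore gives a $d\log(2k)$-spine. To replace $k$ by $n$, we need an ultrametric whose distortion is bounded on average, as seen from every single point. The next lemma is in the spirit of the embeddings of Abraham, Bartal and Neiman \cite{ABN}, who average over all pairs.

\begin{lemma}\label{lem:ultra}
Let $\mu$ be a probability measure on a finite set $A\subset\C$. There is an ultrametric $\rho$ on $A$ with $\rho(a,b)\ge|a-b|$ such that
\[
 \sum_{b\ne a}\mu(b)\Bigl(\frac{\rho(a,b)}{|a-b|}\Bigr)^{1/2}\le C\qquad\text{for every }a\in A.
\]
\end{lemma}

\begin{proof}
Starting from a square containing $A$, we cut rectangles in two indefinitely by the following rule. Let $R$ have longer side $\ell$. Let $t\in[0,\ell]$ be the coordinate along this side, oriented so that $H=R\cap\{t\ge\ell/2\}$ satisfies $\mu(H)\ge\mu(R)/2$. Averaging over $t_0\in[\ell/8,\ell/4]$, we find a segment $\{t=t_0\}$ which misses $A$ and satisfies
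\begin{equation}\label{eq:cut}
 \sum_{b\in A\cap R}\mu(b)\Bigl(\frac{\ell}{|t(b)-t_0|}\Bigr)^{1/2}\le C\mu(R).
\end{equation}
We cut along this segment. Every two steps reduce the longer side to at most $7/8$ of its length. For $a\neq b$, let $\rho(a,b)$ be the diameter of the smallest rectangle of the construction containing both points. This is an ultrametric with $\rho(a,b)\ge|a-b|$.

Fix $a$, and let $R_0\supset R_1\supset\cdots$ be the rectangles containing it. Let $I_i$ be the contribution of the points $b\in R_i\setminus R_{i+1}$ to the sum in the lemma. We use the notation above for $R=R_i$.

If $t(a)\ge3\ell/8$, then $|a-b|\ge\ell/8$ for these points, so $I_i\le C\mu(R_i\setminus R_{i+1})$. If $t(a)<3\ell/8$, we use $|a-b|\ge|t(b)-t_0|$ and \eqref{eq:cut} to get $I_i\le C\mu(H)$. In this case $H$ misses $R_{i+40}$, whose diameter is at most $\sqrt2(7/8)^{20}\ell<\ell/8$. So in both cases $I_i\le C(\mu(R_i)-\mu(R_{i+40}))$, and the sum over $i$ telescopes.
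\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g=0$]
Place one puncture at $\infty$ and let $A\subset\C$ be the set of the others. Then
\[
 \Log f(z)=p-\sum_{b\in A}\delta_b\log|z-b|
\]
for some $p\in\R^n$. Let $\mu$ be the probability measure on $A$ proportional to $\sum_j|\delta_b^j|$, so that $|\delta_b^j|\le2nd\,\mu(b)$. Since $\log\lambda\le2\log n+2\lambda^{1/2}/n$, any numbers $\lambda_b\ge1$ satisfy
\begin{equation}\label{eq:average}
 \sum_b|\delta_b^j|\log\lambda_b\le4d\Bigl(\log n+\sum_b\mu(b)\lambda_b^{1/2}\Bigr)\qquad(j=1,\dots,n).
\end{equation}
Take $\rho$ from Lemma~\ref{lem:ultra}. Then $h=p-\sum_b\delta_b\chi_b\colon\Gamma_\rho\to\R^n$ is a tropical curve of genus $0$ and toric degree $\Delta$. Set
\[
 \tilde h(a,s)=p-\sum_b\delta_b\log\max\{s,|a-b|\}.
\]
Applying \eqref{eq:average} with $\lambda_a=1$ and $\lambda_b=\rho(a,b)/|a-b|$ for $b\ne a$, we get $\|h(a,s)-\tilde h(a,s)\|\le Cd\log(2n)$. By \eqref{eq:nearest}, every point of the amoeba is within $2d\log2$ of a value of $\tilde h$.

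Conversely, fix $(a,s)$. For $z$ on the circle $|z-a|=s$ set
\[
 \lambda_b(z)=\frac{2\max\{s,|a-b|\}}{|z-b|}\ge1.
\]
The mean of $\lambda_b^{1/2}$ over the circle is at most $C$. Indeed, $\lambda_b\le4$ if $|a-b|\ge2s$, and otherwise $\lambda_b\le8s/|z-b'|$, where $b'$ is a point of the circle nearest to $b$. So some $z\notin A$ on the circle satisfies $\sum_b\mu(b)\lambda_b(z)^{1/2}\le C$. For this $z$, \eqref{eq:average} gives $\|\Log f(z)-\tilde h(a,s)\|\le Cd\log(2n)$.
\end{proof}

\section{Spines of curves of positive genus}

\paragraph{Closing the cycles}
We first show that a balanced graph whose cycles almost close up is near a tropical curve. We use the following form of Hoffman's error bound \cite{Hof}, due to Cook, Gerards, Schrijver and Tardos, see \cite[Theorem 10.5]{Sch}. Let $M$ be an integer matrix with $N$ columns whose minors are at most $H$ in absolute value. If $Mx\le b$ and the system $Mx'\le b'$ is solvable, then it has a solution with $\|x-x'\|\le NH\|b-b'\|$.

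\begin{lemma}\label{lem:closing}
Let $g\ge1$, and let $G$ be a connected graph with $b_1(G)\le g$ and $N$ bounded edges. Suppose that its oriented edges carry balanced slopes $\delta(e)\in\Z^n$, that the leaves carry $\Delta$, and that $d(\Delta)$ and all $\|\delta(e)\|$ are at most $D$. Let $l(e)\ge0$ and $p_v\in\R^n$ satisfy
\[
 \|p_w-p_v-l(e)\delta(e)\|\le\beta
\]
for every bounded edge $e$ from $v$ to $w$. Then, after changing the lengths and contracting the edges of length zero, there is a tropical curve $h$ on $G$ with these slopes such that for all vertices
\[
 \|h(v)-p_v\|\le2DN^3(5gD)^{ng}\beta .
\]
\end{lemma}

\begin{proof}
Choose a basis of $H_1(G)$ consisting of simple cycles $\gamma$. Let $B$ be the matrix of the map $l\mapsto(\sum_{e\subset\gamma}l(e)\delta(e))_\gamma$, with edges oriented along $\gamma$. It has at most $ng$ rows, and $\|Bl\|\le N\beta$.

We claim that the minors of $B$ are at most $H=(5gD)^{ng}$. Non-zero columns belong to the core of $G$, obtained by pruning all hanging trees. The core consists of at most $3g$ paths whose interior vertices are two-valent in the core. Each $\gamma$ is a union of such paths. Orient the edges along the paths. At an interior vertex of a path, the slope changes by the sum of the slopes of the leaves hanging there, up to sign. So the total variation of its $j$-th entry along all paths is at most $2D$.

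In a square submatrix of $B$, keep the first selected column of each path and replace every other one by its difference with the preceding selected column of that path. This preserves the determinant. Each row now has $\ell^1$-norm at most $3gD+2D$, which proves the claim.

Apply the error bound to the matrix with row blocks $B,-B,-\mathrm{Id}$ and to the right-hand sides $(Bl,-Bl,0)$ and $0$. We obtain $l'\ge0$ with $Bl'=0$ and $\|l-l'\|\le N^2H\beta$. These lengths define a tropical curve $h$, which we translate so that $h(v)=p_v$ for one vertex. Along each edge, $h(v)-p_v$ changes by at most $\beta+DN^2H\beta$. The lemma follows.
\end{proof}

\paragraph{Genus at least two}
The following estimate is a classical application of the length--area method, cf.\ \cite{Hay}.

\begin{lemma}\label{lem:valent}
Let $F$ be holomorphic without zeros on the unit disc, and suppose that it takes each value at most $d$ times. Then the oscillation of $u=\log|F|$ on $\{|z|\le1/2\}$ and the number $|\nabla u(0)|$ are at most $Cd$.
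\end{lemma}

\begin{proof}
Let $I=u(\{|z|\le1/2\})$ have length $m$. The integral of $|\nabla u|^2=|F'/F|^2$ over $u^{-1}(I)$ is the area of the image in the cylinder $\C^\times$, counted with multiplicity. It is therefore at most $2\pi dm$. By the maximum principle, $u$ takes all values of $I$ on each circle $|z|=r$ with $1/2<r<1$. By Cauchy--Schwarz, the integral of $|\nabla u|^2$ over the part of this circle in $u^{-1}(I)$ is at least $m^2/2\pi$. Hence $m^2/4\pi\le2\pi dm$. The gradient bound follows since $u$ is harmonic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g\ge2$]
Give $S$ its complete hyperbolic metric, of area $2\pi(2g-2+k)$. We recall the thick--thin decomposition \cite[Chapter 4]{Bus}. For a small absolute constant $r_0$, the set of points of injectivity radius less than $r_0$ is a disjoint union of $k$ cusps and at most $3g-3+k$ collars. Each is conformally a cylinder $(0,l)\times\R/2\pi\Z$, with $l=\infty$ for cusps. Their boundary circles have hyperbolic length at most $C$.

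Let $G$ be the dual graph. Its vertices are the components of the remaining thick part, its bounded edges are the collars, with lengths $l$, and its leaves are the cusps. The collars outside a spanning tree do not jointly separate $X$, so $b_1(G)\le g$.

Set $u=\Log f$. Apply Lemma~\ref{lem:valent} to the non-constant coordinates on the disc of radius $r_0$ about a point of the thick part. It bounds by $Cd$ both the gradient of $u$ at that point and the oscillation of $u$ on the concentric disc of radius $r_0/4$. By comparing areas, the thick part is covered by at most $C(g+k)$ such smaller discs. So on the component $v$, the map $u$ stays within $Cd(g+k)$ of a point $p_v$.

On the cylinder $e$, the mean of $u$ over the circles is an affine function of the first coordinate. Its slope $\delta(e)\in\Z^n$ is the vector of winding numbers of $f$. These slopes are balanced by Stokes' theorem, and the leaves carry $\Delta$. The gradient bound on a boundary circle gives $\|\delta(e)\|\le Cd$. The difference between $u$ and its mean is a bounded harmonic map on the cylinder, of norm at most $Cd$ on the boundary. By the maximum principle, its norm is at most $Cd$ throughout.

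Thus Lemma~\ref{lem:closing} applies with $D=Cd$, $N\le3g+k$ and $\beta=Cd(g+k)$. Moreover, the amoeba is within Hausdorff distance $C\beta$ of the union of the segments $[p_v,p_w]$ and rays $p_v+\R_{\ge0}\delta_i$ given by the edges of $G$. Moving the points $p_v$ moves this union by no more than the largest displacement. We obtain an $\epsilon$-spine with $\epsilon\le Cd^2(g+k)^4(Cgd)^{ng}$. Since $g+k\le3ngd$ and $n^4\le C^n$, this is at most $(Cgd)^{ng+6}$ after enlarging $C$.
\end{proof}

\paragraph{Genus one}
Here the cycle closes up exactly from the start, as it does for the Tate curve in the non-archimedean setting \cite{Spe}. Lemma~\ref{lem:closing} is only needed to bring very close punctures together.

Write $X=\C/(2\pi\ii\Z+\theta\Z)$ with $L=\re\theta\ge5$. This is possible because a reduced lattice basis gives $L\ge\pi\sqrt3$. Let $t\colon X\to\R/L\Z$ be the real part and $\dist$ the flat distance. Let $A$ be the set of punctures.

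Let $U\colon\R/L\Z\to\R^n$ be the mean of $\Log f$ over the fibres of $t$. By Jensen's formula, $U$ is continuous and piecewise affine with integer slopes, and its outgoing slopes at $t_0$ sum to $-\sum_{t(b)=t_0}\delta_b$. Each entry of $U'$ has mean zero and upward jumps of total size at most $d$. Hence $\|U'\|\le d$.

\begin{lemma}\label{lem:theta}
For all $z\in S$ we have
\[
 \Bigl\|\Log f(z)-U(t(z))+\sum_{b\in A}\delta_b\log\min\{1,\dist(z,b)\}\Bigr\|\le Cd.
\]
\end{lemma}

\begin{proof}
The function $\psi(z)=\log|1-e^z|-\max\{0,\re z\}$ decays exponentially as $|\re z|\to\infty$ and has mean zero on vertical circles. So $\Theta(z)=\sum_{m\in\Z}\psi(z+m\theta)$ is defined on $X\setminus\{0\}$ and has mean zero on the fibres of $t$. Since $L\ge5$, it differs from $\log\min\{1,\dist(z,0)\}$ by at most $C$.

In $\Log f(z)+\sum_b\delta_b\Theta(z-b)$ the logarithmic singularities cancel, and the distributional Laplacian is invariant under imaginary translations. So this map differs from its fibrewise mean $U\circ t$ by a harmonic map on $X$ of mean zero, which must vanish.
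\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $g=1$]
Define $r$ by $1/r=4d^2k^4(5d)^n$. Note that $\log(k/r)\le Cn\log(2d)$. Subdivide $\R/L\Z$ at the points $t(b)$, give the arcs the slopes of $U$, and attach a leaf of slope $\delta_b$ at $t(b)$. Contract all arcs of length at most $r$, and let $p_v$ be the value of $U$ at a preimage of the vertex $v$. Lemma~\ref{lem:closing} applies with $D=d$, $N\le k$ and $\beta=2kdr$. It gives a tropical curve $h_0$ of toric degree $\Delta$ with $\|h_0(v)-p_v\|\le1$. The bounded part of $h_0$ is within Hausdorff distance $C$ of $U(\R/L\Z)$.

Let $\rho$ be the chain ultrametric of $A$. If $\rho(a,b)\le r$, the leaves of $a$ and $b$ start at the same vertex $v_a$. Replace the leaves by the corresponding components of the part $\{s\le r\}$ of $\Gamma_\rho$, and set
\[
 h(a,s)=h_0(v_a)-\sum_b\delta_b\log\min\bigl\{1,\max\{s,\rho(a,b)\}/r\bigr\}.
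\]
This is a tropical curve $h$ of toric degree $\Delta$ and genus at most one. By Lemma~\ref{lem:theta}, up to an error of $Cd\log(1/r)$ we have
\[
 \Log f(z)\approx U(t(z))-\sum_b\delta_b\log\min\{1,\dist(z,b)/r\}.
\]
We compare these two formulas, calling points \emph{close} if their distance is at most $Cd\log(k/r)$.

Let $z\in S$ have nearest puncture $a$, at distance $s$. If $s\ge r$, then $\Log f(z)$ is close to $U(t(z))$. If $s<r$, it is close to $h(a,s)$ by \eqref{eq:ratio}.

Conversely, every fibre of $t$ contains a point at distance at least $r$ from $A$. So every value of $U$ is close to the amoeba. Given $(a,s)$ with $s\le r$, a disc of radius $s/k$ covers an angle of at most $\pi/k$ on the circle of radius $s$ about $a$. Hence this circle contains a point $z$ at distance at least $s/k$ from $A$. All ratios $\dist(z,b)/\max\{s,\rho(a,b)\}$ then lie in $[1/2k,k]$, so $h(a,s)$ is close to $\Log f(z)$.
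\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
Let $d=d(\Delta)$. The closure of $f(S)$ in $\CP^n$ has degree at most $nd$, so its normalization $X'$ has genus at most $\min\{g,n^2d^2\}$. Thus $f$ is the composition of a map $X\to X'$ of some degree $m$ with a complex curve $f'$ whose coordinates have degree at most $d$. Theorem~\ref{thm:main} gives a spine of $f'$ with $\epsilon$ bounded in terms of $n$ and $d$. Divide its lengths by $m$, which multiplies its slopes by $m$. Then split each leaf into parallel leaves according to the ramification of $X\to X'$ over the puncture. The image and the genus are unchanged, and the toric degree is now $\Delta$.
\end{proof}

\section{Amoebas far from all tropical curves}

It remains to prove parts (b) and (c) of Theorem~\ref{thm:lower}. We take a plane curve close to a smooth tropical limit and add $n-2$ meromorphic functions as coordinates. Their zeros and poles satisfy Abel's relations. The leaves of a nearby tropical curve must satisfy the real parts of the limiting relations exactly, and we choose the functions so that this forces some leaf far away. In this section $n,g,d$ are fixed, $g\ge1$, and a real parameter $\lambda$ tends to $+\infty$.

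\paragraph{The plane curve}
Set $b_i=1-i(i-1)/2$ and $c_i=e^{\lambda b_i}$. Let $X_\lambda$ be the smooth compactification of
\[
 y+y^{-1}=P(x),\qquad P(x)=\sum_{i=0}^{g+1}c_ix^i.
\]
For large $\lambda$ the roots of $P^2-4$ are simple. So $X_\lambda$ has genus $g$, and the forms $\omega_i=c_ix^{i-1}dx/(y-y^{-1})$, $1\le i\le g$, are a basis of its holomorphic differentials. We write $\omega=(\omega_1,\dots,\omega_g)$.

Let $\Lambda\subset\R^2$ be the corner locus of
\[
 F(\xi,\eta)=\max\{\eta,-\eta,b(\xi)\},\qquad b(\xi)=\max_i(b_i+i\xi)\ge1.
\]
It consists of the graphs $\eta=\pm b(\xi)$ and the vertical segments between them at $\xi=i$, $0\le i\le g$. We call the segment at $\xi=i$ \emph{rung $i$}. For $1\le i\le g$, \emph{top edge $i$} is the part of the upper graph between rungs $i-1$ and $i$, and \emph{cycle $i$} is the clockwise boundary of the region below it. The curve $\Lambda$ is trivalent, all its weights are $1$, and each lattice point of the Newton triangle of $F$ corresponds to a region of $\R^2\setminus\Lambda$. By the result of \cite{AKNR} quoted in Remark~\ref{rem:earlier}, the amoeba of $(x,y)$ is at bounded Hausdorff distance from $\lambda\Lambda$.

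For $o\in\Lambda$, translate the curve in $(\C^\times)^2$ by $\exp(-\lambda o)$. As $\lambda\to\infty$, the translates converge smoothly on compact sets to the curve defined by the monomials which dominate at $o$. We call this limit the \emph{chart} at $o$. By the implicit function theorem, we identify its compact parts holomorphically with parts of $X_\lambda$. In the charts we use, $\omega$ converges to $dJ$ for the following multivalued maps $J$ to $\C^g$. Here $e_0=e_{g+1}=0$.
\begin{itemize}
\item If $o$ is interior to top edge $i$, the chart is a cylinder whose coordinate $\zeta$ is the rescaled $x$. We have $J=e_i\log\zeta$.
\item If $o$ is interior to rung $i$, the chart is a cylinder whose coordinate $\zeta$ is the rescaled $1/y$. We have $J=(e_i-e_{i+1})\log\zeta$.
\item If $o$ is the upper vertex of rung $p$, $1\le p<g$, the chart is the line $Z+W=1$, where $W=c_px^p/y$ and $Z=c_{p+1}x^{p+1}/y$. We have $J=e_p\log Z-e_{p+1}\log W$.
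\end{itemize}
The first formula is immediate. The second follows from $\omega_j=\frac{c_jx^j}{xP'(x)}\frac{dy}y$, since $xP'(x)\sim c_{i+1}x^{i+1}\sim-c_ix^i$ in this chart. In the third case $\omega$ tends to $(We_p+Ze_{p+1})\,dx/x$, and $dx/x=dZ/(ZW)$ on the line.

In each chart, $\re J$ is the composition of $\Log(x,y)$ with an affine map $\hat J\colon\R^2\to\R^g$. Its tropical meaning is as follows. Pair $1$-chains on a metric graph by integrating the product of their multiplicities. Consider a path in $\Lambda$ on the edge containing $o$, or on the three edges at the vertex $o$. Then, for the lattice length,
\begin{equation}\label{eq:pairing}
 \text{the increment of $\hat J_i$ along the path is its pairing with cycle $i$.}
\end{equation}
This is checked on the directions $(1,j)$ of top edge $j$ and $(0,-1)$ of the rungs. It therefore holds for every plane curve of the same combinatorial type as $\Lambda$.

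\paragraph{Nearby tropical curves}
Choose finitely many charts, and \emph{marked points} $Q$ on $X_\lambda$ which converge to distinct points of these charts. Let $v_1,\dots,v_{n-2}$ be meromorphic functions whose divisors are integer combinations of the marked points, with coefficients independent of $\lambda$ and of degree zero in each chart. Consider
\[
 f_\lambda=(x,y,v_1,\dots,v_{n-2}).
\]
We assume that all marked points have $\delta_Q\neq0$, and that
\begin{itemize}
\item[$(*)$] if the vectors $\delta_Q$ of two marked points are positive multiples of each other, then they are equal and the points lie in different charts.
\end{itemize}
Let $\pi\colon\R^n\to\R^2$ be the projection to the first two coordinates.

\begin{lemma}\label{lem:rigid}
Fix $\epsilon$. Suppose that for each large $\lambda$ we are given a tropical curve $h\colon\Gamma\to\R^n$ of any genus, with the toric degree of $f_\lambda$ and within Hausdorff distance $\epsilon$ of its amoeba. Then the following holds for large $\lambda$.
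\begin{enumerate}
\item The curve $\Lambda'=\pi h(\Gamma)$ has the combinatorial type of $\Lambda$, and the vertices of $\lambda^{-1}\Lambda'$ tend to those of $\Lambda$. The graph $\Gamma$ consists of a copy of $\Lambda'$ and of subgraphs contracted by $\pi h$, each attached at one point.
\item The marked points $Q$ correspond bijectively to the leaves contracted by $\pi h$. The leaf of $Q$ has slope $\delta_Q$. If $\delta_Q^j=0$, its $j$-th coordinate is within $\epsilon$ of $\log|z_j\circ f_\lambda|(Q)$.
\item Let $\hat Q\in\Lambda'$ be the image of the leaf of $Q$, and evaluate $\hat J$ in the chart of $Q$. Then for all $\nu$
\[
 \sum_Q\ord_Q(v_\nu)\,\hat J(\hat Q)=0.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With the weights pushed forward from $\Gamma$, the set $\lambda^{-1}\Lambda'$ is the corner locus of a tropical polynomial $F'$ with the same Newton triangle as $F$. It tends to $\Lambda$ in Hausdorff distance. For a lattice point $m$ of the triangle and a small $r>0$, let $V_m$ be the set of points in the region of $m$ at distance more than $r$ from $\Lambda$. It is open and convex. For large $\lambda$, a single monomial $\sigma(m)$ of $F'$ dominates on $V_m$.

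The map $\sigma$ is injective. Otherwise $\lambda^{-1}\Lambda'$ would miss the convex hull of two sets $V_m$, which is an open set meeting $\Lambda$. Pick $o_m\in V_m$. Since $\sigma(m)$ dominates in $F'$ at $o_m$, the permutation $\sigma$ maximizes $\sum_m\langle\sigma(m),o_m\rangle$ among all permutations. The same argument for $F$ shows that the identity is the only maximizer. So $\sigma=\mathrm{id}$. Comparing the monomials on the two sides of each edge of $\Lambda$ and letting $r\to0$, we see that the coefficients of $F'$ tend to those of $F$, up to a common constant. This proves the first claim.

All weights of $\Lambda'$ are $1$. So a general point of $\Lambda'$ has exactly one preimage in $\Gamma$, and $\pi h$ has primitive slope there. At any point of $\Gamma$, the non-contracted edges map to a balanced subset of the two or three edges of $\Lambda'$ at the image point. This subset is empty or consists of all of them. Hence the non-contracted edges form an isometric copy of $\Lambda'$. A connected contracted subgraph lies over one point, so it meets this copy at most once.

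(b) As a point of $X_\lambda$ tends to $Q$, its image under $\Log f_\lambda$ is asymptotic to a ray of direction $\delta_Q$. Along a subsequence it stays within $\epsilon$ of one leaf of $h$. The slope of this leaf is a positive multiple of $\delta_Q$, hence equal to $\delta_Q$ by $(*)$. The estimate follows by passing to the limit. Two marked points with the same vector lie in different charts, so for large $\lambda$ they get different leaves. Since the toric degrees agree, the correspondence is a bijection.

(c) This is the tropical Abel theorem \cite{MZ}, together with the vanishing of the period. The slopes of the coordinate of $h$ belonging to $v_\nu$ form an integer $1$-chain $\phi$ on the bounded edges of $\Lambda'$. It is orthogonal to all cycles. By balancing, its boundary is $-\hat E$, where $\hat E=\sum_Q\ord_Q(v_\nu)\hat Q$.

By (a) and (b), the points $\hat Q$ of one chart are at bounded distance from each other, and they lie on the edge or the three edges of $\Lambda'$ corresponding to that chart. Connecting them within these edges gives an integer chain $\gamma$ with $\partial\gamma=\hat E$ and with $\langle\gamma,\gamma\rangle$ bounded independently of $\lambda$. The integer cycle $z=\phi+\gamma$ satisfies $\langle z,z\rangle=\langle\gamma,z\rangle$, so $\langle z,z\rangle\le\langle\gamma,\gamma\rangle$. But the lengths of all cycles of $\Lambda'$ tend to infinity. Hence $z=0$, and $\gamma$ is orthogonal to all cycles. Now apply \eqref{eq:pairing}.
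\end{proof}

A \emph{dipole} on a top edge or rung is a divisor $T=Q-Q'$ in a chart of that edge, with $\zeta(Q')=1$ and $\zeta(Q)=e^\tau$. We call $\tau$ its \emph{parameter}. Different dipoles are always placed in different charts, and their limiting parameters will be non-zero real numbers. In the situation of Lemma~\ref{lem:rigid}, let $\hat\tau$ be the increment from $\hat Q'$ to $\hat Q$ of $\log|\zeta|$, that is, of $\xi$ or of $-\eta$. By part (b),
\begin{equation}\label{eq:dipole}
 |\hat\tau-\tau|\le2\epsilon+o(1).
\end{equation}

\paragraph{Genus one}
We produce two very close punctures. A tropical curve makes a large error if it attaches their leaves at the same point, and also if it does not.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(b)]
Let $g=1$, $m=n-3\ge4$ and $q=\lfloor d/2\rfloor$. Rescale $\omega$ by a factor tending to $1$ so that its period around the top edge is $2\pi\ii$. This identifies $X_\lambda$ with $\C/(2\pi\ii\Z+\theta\Z)$. The charts provide embedded cylinders of arbitrarily large modulus, so we may assume $\re\theta\to\infty$.

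Choose dipoles $T_j=Q_j-Q_j'$, $0\le j\le m$, on the top edge such that $Q_j=Q_j'+q^{j-m/2}$ in the flat coordinate. Their limiting parameters are $\tau_j=q^{j-m/2}$. Set $Q_*=Q_0+\pi\ii$. By Abel's theorem there are functions $v_1,\dots,v_m,v$ of degree at most $d$ with
\[
 \operatorname{div}v_j=qT_{j-1}-T_j,\qquad\operatorname{div}v=2q(Q_0-Q_*).
\]
No two of the vectors $\delta_Q$ are positive multiples of each other, so $(*)$ holds. Suppose that tropical curves as in Lemma~\ref{lem:rigid} exist. Part (c) gives $\hat\tau_j=q\hat\tau_{j-1}$ and $\hat Q_0=\hat Q_*$.

If $\hat\tau_0=0$, then $\hat\tau_m=0$, and \eqref{eq:dipole} gives $2\epsilon\ge q^{m/2}-o(1)$.

Suppose that $\hat\tau_0\ne0$. Since $\hat Q_0=\hat Q_*$, the last coordinate of $h$ restricts to a bounded balanced function on $\Lambda'$, which is constant by the maximum principle. The subgraphs attached at $\hat Q_0'$ and $\hat Q_m$ contain neither the leaf of $Q_0$ nor that of $Q_*$. By the maximum principle again, the last coordinate has the same constant value on them. So $\log|v(Q_0')|$ and $\log|v(Q_m)|$ differ by at most $2\epsilon$.

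Now apply Lemma~\ref{lem:theta} to $v$. Here $U$ is constant, since $t(Q_0)=t(Q_*)$. We have $\dist(Q_0',Q_0)=q^{-m/2}$, and the other three distances from $Q_0',Q_m$ to $Q_0,Q_*$ exceed $1$. Hence $2\epsilon\ge qm\log q-Cq$.

In both cases $\epsilon\ge c\,qm\log q$ once $q\ge C$.
\end{proof}

\paragraph{Genus at least two}
In this case the initial error comes from a vertex. In a vertex chart, with coordinates $(Z,W)$, consider the points
\begin{equation}\label{eq:points}
 P_0=(\tfrac12,\tfrac12),\qquad P_1=(\tfrac32,-\tfrac12),\qquad P_2=(-\tfrac12,\tfrac32).
\end{equation}
Writing $P_j=(Z_j,W_j)$, they solve the equations
\begin{equation}\label{eq:seed}
 W_1=-W_0,\qquad Z_2=-Z_0,\qquad\log\frac{Z_1}{Z_0}=\tau_0,\qquad\log\frac{W_2}{W_0}=\tau'
\end{equation}
with $\tau_0=\tau'=\log3$. In the affine coordinates $(\log|Z|,\log|W|)$ on $\R^2$, the real counterpart of \eqref{eq:seed} is
\[
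 \hat P_1-\hat P_0=(\hat\tau_0,0),\qquad\hat P_2-\hat P_0=(0,\hat\tau').
\]
The three edges at the vertex have directions $(-1,0)$, $(0,-1)$ and $(1,1)$. Suppose that the points $\hat P_j$ lie on them. If $\hat\tau_0>0$, then $\hat P_0$ lies on the first edge and is not the vertex. If $\hat\tau'>0$, it lies on the second edge. Therefore
\begin{equation}\label{eq:sign}
 \min\{\hat\tau_0,\hat\tau'\}\le0.
\end{equation}

We will build divisors $E_1,\dots,E_{n-2}$ from $P_1-P_0$, $P_2-P_0$ and dipoles. Extending $J$ additively, consider the system
\begin{equation}\label{eq:abel}
 J(E_\nu)\in\pi\ii\Z^g,\qquad\nu=1,\dots,n-2.
\end{equation}

\begin{lemma}\label{lem:exist}
Regard the positions of $(n-2)g$ of the marked points as unknowns, and suppose that \eqref{eq:abel} has a solution with invertible Jacobian. Then for large $\lambda$ there are marked points on $X_\lambda$, converging to this solution, for which all divisors $2E_\nu$ are principal.
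\end{lemma}

\begin{proof}
A loop in a chart of top edge $i$ has period $2\pi\ii e_i$ for $dJ$. So at the given solution there are integer chains $\gamma_\nu$, made of paths and loops in charts, with $\partial\gamma_\nu=2E_\nu$ and $\int_{\gamma_\nu}dJ=0$. Let their endpoints vary with the unknowns. The integrals $\int_{\gamma_\nu}\omega$ on $X_\lambda$ are holomorphic in the unknowns and converge locally uniformly to $\int_{\gamma_\nu}dJ$. A zero with invertible Jacobian persists under such a perturbation. Abel's theorem finishes the proof.
\end{proof}

We call the $i$-th component of the $\nu$-th equation in \eqref{eq:abel} the \emph{slot} $(\nu,i)$ of cycle $i$. A \emph{route} is a list of distinct slots $(\nu_1,i_1),\dots,(\nu_N,i_N)$ which runs through consecutive cycles, either rightwards ending in cycle $g$ or leftwards ending in cycle $1$. We require that it has at least two slots in each cycle it visits, and that $\nu$ does not change when it passes to the next cycle. A route starts from a given dipole $T_0$. This dipole either lies on top edge $i_1$, or it lies on the rung through which the route enters cycle $i_1$ and occurs in $E_{\nu_1}$ with coefficient $\pm1$.

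Fix an integer $q\ge2$. To the $r$-th slot we attach a new dipole $T_r$. If the slot is the last of its cycle, $T_r$ lies on the rung through which the route leaves that cycle. Otherwise it lies on the top edge. We add to $E_{\nu_r}$ the divisor
\[
 -T_r\ \text{ if $T_{r-1}$ lies on a rung},\qquad
 qT_{r-1}-T_r\ \text{ if $T_{r-1}$ lies on a top edge}.
\]
In the first case $T_{r-1}$ already occurs in $E_{\nu_r}$, and it contributes to both cycles adjacent to its rung. So the $r$-th slot reads
\begin{equation}\label{eq:route}
 \tau_r=\pm\tau_{r-1}\qquad\text{or}\qquad\tau_r=\pm q\tau_{r-1},
\end{equation}
respectively, where we take the right-hand side of \eqref{eq:abel} to be $0$ in these slots. The added terms contribute to no slot outside the route. Thus a route adds a triangular system for $\tau_1,\dots,\tau_N$ with diagonal entries $\pm1$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}(c)]
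Set $q=\lfloor d/2g\rfloor-1\ge d/4g$.

\emph{Case 1: $n\ge7$ and $g\ge2$.} Place $P_0,P_1,P_2$ at the upper vertex of rung $1$. Take dipoles $T_0$ on top edge $1$, $T'$ on top edge $2$, and $T''$ on rung $1$. Begin with
\[
 E_1=P_1-P_0-T_0,\qquad E_2=P_2-P_0+T',\qquad E_3=T_0-T'-T'',
\]
and $E_\nu=0$ for $\nu\ge4$. Near \eqref{eq:points}, the six slots with $\nu\le3$ and $i\le2$ are the equations \eqref{eq:seed} together with $\tau_0=\tau''=\tau'$. The unknowns are the three points and the three parameters. Eliminating all but $P_0$ leaves $(1+W_0)/Z_0=(1+Z_0)/W_0$. On $Z_0+W_0=1$ this amounts to $Z_0-W_0=0$. So the solution \eqref{eq:points} has invertible Jacobian.

The remaining $N=(n-2)g-6$ slots can be arranged in a rightward route starting from $T_0$. For example, pass from one cycle to the next with $\nu=4$ and $\nu=5$ alternately. Exactly $g-1$ of the equations \eqref{eq:route} lack the factor $q$. Hence $\tau_N=\pm q^\kappa\tau_0$ with $\kappa=(n-3)g-5$.

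\emph{Case 2: $n\ge4$ and $g\ge4$.} By monotonicity we may take $n=4$. Place $P_0,P_1,P_2$ at the upper vertex of rung $p=\lfloor g/2\rfloor$, and keep $P_0$ fixed. Take dipoles $T_0$ on rung $p-1$ and $T'$ on rung $p+1$. Begin with
\[
 E_1=P_1-P_0+T_0,\qquad E_2=P_2-P_0+T'.
\]
The four slots of cycles $p$ and $p+1$ are the equations \eqref{eq:seed}. They determine $P_1,P_2,\tau_0,\tau'$ with invertible Jacobian. The other slots form a leftward route from $T_0$ beginning with $(1,p-1)$, and a rightward route from $T'$ beginning with $(2,p+2)$. Their final parameters are $\pm q^{p-1}\tau_0$ and $\pm q^{g-p-1}\tau'$. Both exponents are at least $\kappa=p-1$.

\emph{Conclusion.} In both cases Lemma~\ref{lem:exist} gives functions $v_\nu$ on $X_\lambda$ with divisors $2E_\nu$. There are $g$ slots for each $\nu$, so $\deg v_\nu\le2g(q+1)\le d$. Also $\deg x=2$ and $\deg y=g+1\le d$. Every marked point has coefficient $\pm1$ in some $E_\nu$, so every $\delta_Q$ is twice a primitive vector. Points in the same chart have different vectors. Hence $(*)$ holds.

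Suppose that tropical curves as in Lemma~\ref{lem:rigid} exist. By part (c) of that lemma, the numbers $\hat\tau$ satisfy the same linear equations as the parameters $\tau$, and the points $\hat P_j$ satisfy the real counterpart of \eqref{eq:seed}. By \eqref{eq:sign}, one of $\hat\tau_0$ and $\hat\tau'$ is non-positive, and in Case 1 they are equal. So some route starts from a dipole with $\tau=\log3$ and $\hat\tau\le0$. For its final dipole we get $|\hat\tau-\tau|\ge q^\kappa\log3$. Now \eqref{eq:dipole} gives
\[
 2\epsilon\ge q^\kappa\log3>(d/4g)^\kappa.
\]
Neither this proof nor the proof of part (b) restricts the genus of $\Gamma$. This gives the last assertion of the theorem.
\end{proof}

\end{document}
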